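# DEGREE OF SMOOTHNESS AND PERIODIC CYCLIC HOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Karoubi's density theorem, the $K$-theory of a Banach algebra can be computed on any dense subalgebra stable under holomorphic functional calculus. Periodic cyclic homology does not have this property, and its dependence on the choice of a smooth subalgebra is a basic problem of noncommutative geometry.

We prove that a map of differential Banach algebras which admits smoothing operators with polynomial bounds is invertible in Cuntz's bivariant $K$-theory, hence in bivariant periodic cyclic theory. It follows that periodic cyclic homology is invariant under Hölder homotopies, and we show that no weaker modulus of continuity suffices. For every action of a Lie group on a Banach algebra, the Hölder, $C^k$ and smooth vectors have the same periodic cyclic homology and cohomology. We also compute the periodic cyclic homology of the Hölder algebras of singular sets and of the weighted $\ell^1$-algebras of CAT(0) groups.

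## 1. Introduction.

Our purpose is to decide whether periodic cyclic homology depends on the degree of smoothness. A Lie group acting on a Banach algebra $E$ defines a scale of subalgebras
$$E^\infty\subset\cdots\subset E^2\subset E^1\subset E^\alpha\subset E\qquad(0<\alpha<1)$$
formed by the smooth, the differentiable and the Hölder vectors. A metric on a compact space, or a length on a discrete group, gives a similar scale. $K$-theory is constant along such a scale (see [Bo], [BC]). Periodic cyclic theory is not. For the circle it gives de Rham theory at the left end [Co], whereas at the right end the periodic cyclic cohomology is the space of all measures [Kh]. The question is what happens in between.

The non-periodic groups do depend on the position in the scale: Goffeng and Nest [GN] found cyclic classes of Hölder algebras which vanish on smooth functions. A density theorem is known for a different theory, the local cyclic homology of Puschnigg ([Pu1], see also [Me1]). For the periodic theory itself, the closest result we know is Cuntz's theorem that the Schatten ideals $\ell^p$, $1\le p<\infty$, are all equivalent [Cu1], [Cu2]. It uses the fact that a power of one ideal lies in the other, which cannot happen for a proper inclusion of unital algebras. To our knowledge, no general comparison theorem was available.

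We show that the periodic groups are constant on the whole scale, the right end excepted. The inclusions between finite degrees of smoothness are even invertible in bivariant $K$-theory (Theorem 1). The smooth algebra has the same periodic homology and cohomology as the others (Theorem 2). Neither commutativity nor nuclearity is assumed. As a consequence, the homotopy invariance theorem of Connes and Goodwillie extends from differentiable to Hölder homotopies (Theorem 3), and this is the exact limit of its validity (Theorem 4). In the last section we treat Lie group actions, singular sets and group algebras (Theorems 5, 6 and 7).

The natural candidate for an inverse of the inclusion is a family of smoothing operators $S_r$, $r\to0$. Three obstacles appear:

(1) The operators $S_r$ are not multiplicative, so they do not act on cyclic complexes.

(2) The convergence $S_ra\to a$ holds only for a weak norm, while the strong norms of $S_ra$ have poles at $r=0$.

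(3) For the smooth algebra, the orders of these poles are unbounded.

They are removed as follows (see §3):

(1) We replace the family $S_r$ by an extension of algebras, whose kernel consists of functions on a cone with controlled behaviour at the vertex.

(2) The Leibniz inequality shows that each product in this kernel lowers the order of the poles. The kernel is then trivial in bivariant $K$-theory (Theorem 0).

(3) We pass to the limit by a Mittag-Leffler argument. An example shows that the bivariant statement is lost at this step.

The passage from an almost multiplicative family to an extension is familiar from $E$-theory [CH], and smoothing operators are also the basis of Puschnigg's theorem. Those theories need no rate of convergence. Here the polynomial rate is essential.

## 2. Definition of the bivariant theories.

By an *algebra* we mean a complex Fréchet algebra, not necessarily unital, whose topology is defined by seminorms satisfying $p(xy)\le C_p\,p(x)p(y)$. Homomorphisms are continuous. An *extension* is a short exact sequence of algebras with a continuous linear section. A *diffeotopy* is a homomorphism $R\to C^\infty([0,1],R')$.

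For an algebra $R$ with unitarization $\tilde R$, put $\Omega^0R=R$ and
$$\Omega^nR=\tilde R\,\widehat\otimes\,R^{\widehat\otimes n}=R^{\widehat\otimes(n+1)}\oplus R^{\widehat\otimes n}\qquad(n\ge1),$$
where $\widehat\otimes$ is the completed projective tensor product. The periodic complex is the ${\bf Z}/2$-graded Fréchet space
$$CP(R)=\prod_{n\ge0}\Omega^nR,\qquad\partial=b+B .$$
Its homology is $HP_*(R)$, and the homology of its continuous dual is $HP^*(R)$. The bivariant groups $HP_*(R,R')$ are the homology of the complex of continuous linear maps $CP(R)\to CP(R')$. In all three cases we divide by the boundaries themselves, not by their closure.

Cuntz [Cu1] constructed ${\bf Z}/2$-graded groups $kk_*(R,R')$ with a composition product. Every homomorphism has a class in $kk_0$, and the following properties hold.

**(K1)** Diffeotopic homomorphisms have the same class.

**(K2)** An extension $0\to I\to R\to Q\to0$ has a class $\varepsilon\in kk_1(Q,I)$, natural for morphisms of extensions. It gives six-term exact sequences in both variables, whose connecting maps are the products by $\pm\varepsilon$. In particular, $R\to Q$ is invertible if $I$ is zero in $kk$, and $\varepsilon$ is invertible if $R$ is zero in $kk$.

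**(K3)** There is a multiplicative character $kk_0(R,R')\to HP_0(R,R')$, compatible with the classes of homomorphisms.

Thus a *$kk$-equivalence*, that is, a homomorphism invertible in $kk$, is invertible in bivariant periodic theory. It induces isomorphisms on $HP_*$ and $HP^*$.

We also use the Cartan homotopy formula ([Go]; [Lo], §4.1). Let $\varphi:R\to R'$ be a homomorphism and $\delta:R\to R'$ a continuous derivation along $\varphi$. The Lie derivative $\mathcal L(\varphi,\delta)=\sum\varphi\otimes\cdots\otimes\delta\otimes\cdots\otimes\varphi$ satisfies
$$\mathcal L(\varphi,\delta)=\partial h+h\partial.\tag{2.1}$$
In each degree, $h$ is a finite sum of operators made of $\varphi$, one factor $\delta$, products and cyclic permutations. Apply this to $\varphi(f)=f(s)$ and $\delta(f)=f'(s)$, and integrate in $s$. We obtain:

**(K4)** For a Banach algebra $A$, the evaluations $C^1([0,1],A)\to A$ at $0$ and at $1$ have the same class in bivariant periodic theory.

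Finally we recall, in a slightly relaxed form, a notion of Blackadar and Cuntz [BC]. A *differential Banach algebra* is a Banach algebra $A$ with seminorms $\|\cdot\|_0,\dots,\|\cdot\|_m$, $m\ge1$, whose sum is equivalent to the norm $\|\cdot\|$, and which satisfy the Leibniz inequalities
$$\|xy\|_k\le C_k\sum_{i+j\le k}\|x\|_i\,\|y\|_j .\tag{2.2}$$
We call $|x|=\|x\|_0$ the *weak seminorm*. The model is $C^m([0,1])$, where $\|f\|_k$ is the supremum of the $k$-th derivative.

## 3. Density theorem for differential Banach algebras.

**The cone situation.**

Let $r\in\,]0,1]$ be the parameter of a cone and put $D=r\partial_r$. We use the control conditions of Brasselet and Legrand [BL], in which all the derivatives $D^jf$ obey the same power bound. As in their complex of forms, a power of $r$ gained on each factor is balanced against a pole of fixed order. Here the functions take values in an algebra, and each seminorm receives its own order of pole.

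Let $A$ be a differential Banach algebra, $\gamma>0$ and $\beta\ge0$. We denote by $I_{\gamma,\beta}(A)$ the Fréchet space of smooth functions $f:\,]0,1]\to A$ for which all the seminorms
$$\nu_l^\gamma(f)=\max_{j\le l}\ \max_{0\le k\le m}\ \sup_r\ r^{k\beta-\gamma}\,\|D^jf(r)\|_k$$
are finite. Since $D$ is a derivation and $r\le1$, inequality (2.2) gives
$$\nu_l^{\gamma}(fg)\le\nu_l^{2\gamma}(fg)\le C_l\,\nu_l^\gamma(f)\,\nu_l^\gamma(g).\tag{3.1}$$
So $I_{\gamma,\beta}(A)$ is an algebra.

**Theorem 0.** *For all $\gamma>0$ and $\beta\ge0$, the algebra $I_{\gamma,\beta}(A)$ is zero in $kk$.*

*Proof.* By (3.1) and the lemma below, the inclusion $I_{2\gamma,\beta}(A)\subset I_{\gamma,\beta}(A)$ is a $kk$-equivalence. After doubling $\gamma$ finitely many times, we may suppose that $\sigma=\gamma-m\beta>0$.

For $v\le0$, the formula $(H_vf)(r)=f(e^vr)$ defines an endomorphism of $I_{\gamma,\beta}(A)$, and
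$$\nu_l^\gamma(H_vf)\le e^{\sigma v}\,\nu_l^\gamma(f).$$
Taylor's formula, with remainder bounded by $\nu^\gamma_{l+2}(f)$, shows that $v\mapsto H_vf$ is differentiable, with derivative $H_vDf$. This map is therefore smooth.

Put $v=1-1/s$, with $0<s\le1$. The $j$-th derivative of $H_vf$ in $s$ is a combination of the $H_vD^if$, $i\le j$, with coefficients polynomial in $1/s$. Its seminorm $\nu^\gamma_l$ is at most
$$C_j\,s^{-2j}\,e^{\sigma(1-1/s)}\,\nu^\gamma_{l+j}(f).$$
Hence the family extends by zero at $s=0$ to a diffeotopy between $0$ and the identity. We conclude by (K1). ∎

The lemma just used is the device by which Cuntz compares the Schatten ideals [Cu1]. We include its proof.

**Lemma.** *Let $i:J\subset I$ be a continuous inclusion of algebras. Suppose that the product of $I$ is a continuous bilinear map $I\times I\to J$. Then $i$ is a $kk$-equivalence.*

*Proof.* For an algebra $R$, put
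$$cR=\{f\in C^\infty([0,1],R):f(0)=0\},\qquad SR=\{f\in cR:f(1)=0\}.$$
The diffeotopy $f(t)\mapsto f(st)$ contracts $cR$. So the class $\varepsilon_R$ of the extension $0\to SR\to cR\to R\to0$ is invertible.

The Fréchet space $W=SJ\oplus tI\subset cI$ is closed under products, because
$$(g+tx)(g'+tx')=\big[gg'+tgx'+txg'+(t^2-t)xx'\big]+txx'$$
and the bracket lies in $SJ$. Given a continuous seminorm $p$ on $J$, there are arbitrarily large continuous submultiplicative seminorms $q$ on $I$ with $p(xx')\le q(x)q(x')$. The seminorms
$$g+tx\ \longmapsto\ \max_{j\le l}\sup_t\,(p+q)\big(g^{(j)}(t)\big)+q(x)$$
define the topology of $W$ and are submultiplicative up to constants. Thus $W$ is an algebra.

Let $\varepsilon$ be the class of the extension $0\to SJ\to W\to I\to0$. The inclusions $cJ\subset W\subset cI$ are morphisms of extensions, so
$$\varepsilon_J=\varepsilon\circ i,\qquad\varepsilon_I=Si\circ\varepsilon .$$
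Hence $\varepsilon$ has a right inverse and a left inverse. It is invertible, and so is $i$. ∎

**Smoothing operators.**

From now on, $\chi\ge0$ is a smooth function with compact support in $]-1,1[$ such that $\sum_{n\in\bf Z}\chi(u-n)=1$.

**Theorem 1.** *Let $\iota:A'\to A$ be a homomorphism of differential Banach algebras with $|\iota x|=|x|$. Suppose that there are linear maps $S_n:A\to A'$, $n\ge0$, and constants $\alpha>0$, $\kappa\ge0$, $C$ such that*
$$\|S_na\|\le C\,2^{\kappa n}\|a\|,\qquad|\iota S_na-a|\le C\,2^{-\alpha n}\|a\| .\tag{3.2}$$
*Then $\iota$ is a $kk$-equivalence. In particular it is invertible in bivariant periodic theory, and it induces isomorphisms on $HP_*$ and $HP^*$.*

Note that $\iota$ need not be injective or have dense range. The operators $\iota S_n$ need not be uniformly bounded on $A$.

*Proof.* Fix $\beta\ge\alpha+\kappa$. Let $M_\beta(\iota)$ be the space of pairs $(a,f)$, with $a\in A$ and $f\in C^\infty(]0,1],A')$, such that for all $j\ge0$
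$$|D^j(\iota f-a)|=O(r^\alpha),\qquad\|D^jf\|_k=O(r^{\alpha-k\beta})\quad(k\ge1).\tag{3.3}$$
Let $\mu_l(a,f)$ be the sum of $\|a\|$ and of the best constants in (3.3) for $j\le l$. These seminorms make $M_\beta(\iota)$ a Fréchet space. The first condition gives $|D^jf(r)|\le C\mu_l(a,f)$ for $j\le l$.

We check that $\mu_l$ is submultiplicative up to a constant. For the first condition, write
$$\iota(f_1f_2)-a_1a_2=(\iota f_1-a_1)\,\iota f_2+a_1(\iota f_2-a_2).$$
For the second, consider a term $\|D^pf_1\|_i\,\|D^{p'}f_2\|_{i'}$ with $i+i'\le k$. It is $O(1)$ if $i=i'=0$. It is $O(r^{\alpha-(i+i')\beta})$ if exactly one of $i,i'$ is zero, and $O(r^{2\alpha-(i+i')\beta})$ otherwise. Since $\beta\ge\alpha$ and $k\ge1$, it is $O(r^{\alpha-k\beta})$ in all cases. So $M_\beta(\iota)$ is an algebra.

Consider the homomorphisms
$$q:M_\beta(\iota)\to A,\qquad e:M_\beta(\iota)\to A',\qquad c:A'\to M_\beta(\iota)$$
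given by $q(a,f)=a$, $e(a,f)=f(1)$ and $c(x)=(\iota x,x)$, where the second component is a constant function. We have
$$qc=\iota,\qquad ec={\rm id}.\tag{3.4}$$

The kernel of $q$ is $I_{\alpha,\beta}(A')$. To obtain a section, put
$$f_a(r)=\sum_{n\ge0}\chi(-\log_2r-n)\,S_na .$$
The coefficients have sum $1$, and their derivatives $D^j$ are bounded. At a given $r$, only the terms with $r/2<2^{-n}<2r$ occur. So (3.2) gives
$$|D^j(\iota f_a-a)|\le C_j\,r^\alpha\|a\|,\qquad\|D^jf_a\|\le C_j\,r^{-\kappa}\|a\| .$$
As $r^{-\kappa}\le r^{\alpha-k\beta}$ for $k\ge1$, the map $a\mapsto(a,f_a)$ is a continuous linear section of $q$. By Theorem 0 and (K2), $q$ is a $kk$-equivalence.

Put $\rho=e\circ q^{-1}\in kk_0(A,A')$. By (3.4), $\rho\circ\iota=1$. To prove that $\iota\circ\rho=1$, we must show that $\iota e$ and $q$ have the same class.

Let $m'$ be the last index of the seminorms of $A'$. Apply the preceding construction to the identity of $A$, with $S_n={\rm id}$, the same $\alpha$, and the parameter $m'\beta$. We get an algebra $M^+=M_{m'\beta}({\rm id}_A)$ and maps $q^+,e^+,c^+$, with $q^+$ invertible in $kk$. Here (3.4) reads $q^+c^+=e^+c^+={\rm id}$. So $c^+$ is invertible, and $e^+=q^+$ in $kk$.

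For $(a,f)\in M_\beta(\iota)$ we have $\|D^j\iota f\|=O(r^{\alpha-m'\beta})$. Therefore $u(a,f)=(a,\iota f)$ defines a homomorphism $u:M_\beta(\iota)\to M^+$. In $kk$ we obtain $\iota e=e^+u=q^+u=q$. ∎

**Passage to infinite smoothness.**

**Theorem 2.** *Let $A$ be a differential Banach algebra and $\iota:\mathcal A\to A$ a homomorphism. Suppose that the topology of $\mathcal A$ is defined by seminorms $\|\cdot\|_k$, $k\ge0$, which satisfy (2.2), with $\|x\|_0=|\iota x|$. Suppose that there are linear maps $S_n:A\to\mathcal A$ and $\alpha>0$ such that, for all $k$,*
$$\|S_na\|_k\le C_k\,2^{\kappa_kn}\|a\|,\qquad|\iota S_na-a|\le C\,2^{-\alpha n}\|a\| .$$
*Then $\iota$ induces isomorphisms $HP_*(\mathcal A)\cong HP_*(A)$ and $HP^*(A)\cong HP^*(\mathcal A)$.*

*Proof.* Let $A_m$ be the separated completion of $\mathcal A$ for $\sum_{k\le m}\|\cdot\|_k$. It is a differential Banach algebra. For $m$ at least some $m_0$, the map $\iota$ extends to $\iota_m:A_m\to A$, and Theorem 1 applies to $\iota_m$. Hence the $\iota_m$, and with them the maps $A_{m+1}\to A_m$, induce isomorphisms on $HP_*$ and $HP^*$.

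A continuous linear form on $CP(\mathcal A)$ involves finitely many degrees and finitely many seminorms. So the dual of $CP(\mathcal A)$ is the increasing union of the duals of the $CP(A_m)$. This proves the assertion in cohomology.

The completed projective tensor product commutes with projective limits whose projections have dense range ([Kö], §41.6). So $CP(\mathcal A)=\varprojlim CP(A_m)$. The transition maps have dense range, and the Mittag-Leffler theorem for Fréchet spaces gives an exact sequence of complexes
$$0\to CP(\mathcal A)\to\prod_{m\ge m_0}CP(A_m)\xrightarrow{\ 1-{\rm shift}\ }\prod_{m\ge m_0}CP(A_m)\to0 .$$
In homology the transition maps are bijective. So the last arrow becomes surjective, and its kernel projects isomorphically onto $HP_*(A_{m_0})$. The long exact sequence gives the result. ∎

*Remark.* In Theorem 2, the map $\iota$ need not be invertible in the bivariant theory. Take for $\mathcal A$ the rapidly decreasing sequences, with pointwise product and $\|x\|_k=\sup_j j^k|x_j|$. Take for $A$ the sequences with $\|x\|_1<\infty$, and for $S_n$ the truncation at $j=2^n$.

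Suppose that a continuous chain map $F:CP(A)\to CP(\mathcal A)$ is a homotopy inverse of $\iota$. Let $F_0$ be its component with values in $\Omega^0\mathcal A=\mathcal A$. Since $\mathcal A$ has a continuous norm, $F_0$ depends only on the components of degree at most some $d$. Let $\delta_j$ be the $j$-th minimal idempotent. By commutativity, boundaries have no component of degree zero. So $F_0$ sends the Chern character of $\delta_j$ to $\delta_j$. This gives $j^k\le C_k\,j^{d+1}$ for all $j$ and $k$, which is absurd.

## 4. Hölder homotopies.

**Theorem 3.** *Let $R$ be an algebra, $A$ a differential Banach algebra, and $\varphi_s:R\to A$, $0\le s\le1$, a family of homomorphisms. Suppose that, for some $\alpha\in\,]0,1]$ and some continuous seminorm $p$,*
$$\|\varphi_s(x)\|\le p(x),\qquad|\varphi_s(x)-\varphi_t(x)|\le|s-t|^\alpha\,p(x).$$
*Then $\varphi_0$ and $\varphi_1$ have the same class in $HP_0(R,A)$.*

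Every Banach algebra is differential if one takes $\|\cdot\|_0=\|\cdot\|_1=\|\cdot\|$. So the theorem covers all Hölder paths of homomorphisms between Banach algebras. In general, the path need not even be continuous for the norm of $A$.

*Proof.* Let $P$ be the Banach algebra of bounded functions $f:[0,1]\to A$ for which
$$[f]=\sup_{s\ne t}\frac{|f(s)-f(t)|}{|s-t|^\alpha}$$
is finite. Put $\|f\|_k=\sup_s\|f(s)\|_k$ for $k\ne1$, and $\|f\|_1=\sup_s\|f(s)\|_1+[f]$. On $P'=C^1([0,1],A)$ put
$$\|f\|_k=\sup_s\|f(s)\|_k+\sup_s\|f'(s)\|_{k-1}\qquad(0\le k\le m+1),$$
where the seminorms of $A$ of index $-1$ and $m+1$ are taken to be zero. Both families satisfy (2.2), and the inclusion $P'\subset P$ preserves the weak seminorm. The operators
$$(S_nf)(s)=\sum_{i=0}^{2^n}\chi(2^ns-i)\,f(i2^{-n})$$
satisfy (3.2) with $\kappa=1$. So $P'\subset P$ is a $kk$-equivalence.

By (K3) and (K4), the evaluations at $0$ and $1$ have the same class in $HP_0(P,A)$. It remains to compose them with the homomorphism $R\to P$ defined by the family $\varphi_s$. ∎

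**The exact threshold.**

Let $\omega:\,]0,\infty[\,\to\,]0,\infty[$ be a modulus of continuity. This means that $\omega$ is non-decreasing and tends to $0$ at $0$, and that $\omega(t)/t$ is non-increasing. Let ${\bf T}={\bf R}/2\pi{\bf Z}$, and let $A_\omega$ be the completion of $C^1({\bf T})$ for the norm
$$\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)} .$$
It is a differential Banach algebra, with $|f|=\sup|f|$.

**Theorem 4.** *i) If $\omega(t)=O(t^\alpha)$ near $0$ for some $\alpha>0$, then $C^1({\bf T})\subset A_\omega$ is a $kk$-equivalence.*

*ii) Otherwise, distinct measures on $\bf T$, regarded as traces, define distinct classes in $HP^0(A_\omega)$.*

In case ii), the point evaluations form a path of characters with modulus $\omega$ whose classes are all different. On $C^1({\bf T})$ they are all cohomologous, by Theorem 3. So the Hölder condition in Theorem 3 cannot be replaced by any weaker modulus, and the polynomial rate in Theorem 1 cannot be omitted.

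*Proof.* For i), apply Theorem 1 to the convolutions with a mollifier at scale $2^{-n}$.

For ii), choose $\eta_N\to0$ with $\omega(\eta_N)\ge\eta_N^{1/N}$. Let $\tau\ne0$ be a measure, and suppose that $\tau=\psi\circ\partial$ for a continuous linear form $\psi$ on $CP(A_\omega)$. Put $e_l(x)=e^{ilx}$, and fix $k$ with $\tau(e_k)\ne0$. Averaging over rotations gives a chain projection $\Pi$ onto the part of total frequency $k$:
$$\Pi(f_0\otimes\cdots\otimes f_n)=\sum_{l_0+\cdots+l_n=k}\hat f_0(l_0)\cdots\hat f_n(l_n)\ e_{l_0}\otimes\cdots\otimes e_{l_n}.$$

Consider the Chern character formula
$${\rm ch}(x)=x+\sum_{n\ge1}(-1)^n\frac{(2n)!}{n!}\,(x-\tfrac12)(dx)^{2n}$$
in the algebraic periodic complex of $x{\bf C}[x]$. It becomes a cycle modulo $x^2-x$. So each component of $\partial\,{\rm ch}(x)$ is a finite sum of tensors $p_0\otimes\cdots\otimes p_n$ of polynomials, in each of which some factor $p_j$ is divisible by $x^2-x$.

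Take an arc whose length is an irrational multiple of $2\pi$, so that no Fourier coefficient of its characteristic function vanishes. Let $a_\eta$ be this function mollified at scale $\eta$. Then
$$\hat a_\eta(k)\,\tau(e_k)=\psi\big(\Pi\,\partial\,{\rm ch}(a_\eta)\big),\tag{4.1}$$
and the left side has a nonzero limit as $\eta\to0$.

Let $f_i=p_i(a_\eta)$. This function is locally constant outside two intervals of length $O(\eta)$, and its $q$-th derivative is $O(\eta^{-q})$. Integrating by parts once and four times, we get
$$|\hat f_i(l)|\le C(1+|l|)^{-1}(1+\eta|l|)^{-3}.$$
The distinguished factor $f_j$ vanishes outside the two intervals, so $|\hat f_j(l)|\le C\eta$. The monotonicity properties of $\omega$ give
$$\|e_l\|\le C\,(1+\eta|l|)/\omega(\eta).$$
Finally, $1+\eta|l_j|\le(1+|k|)\prod_{i\ne j}(1+\eta|l_i|)$ when $\sum l_i=k$. Summing over the $l_i$ with $i\ne j$, we obtain for small $\eta$
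$$\|\Pi(f_0\otimes\cdots\otimes f_n)\|\le C\,\eta\,\big(\log(1/\eta)\big)^n\,\omega(\eta)^{-n-1}.$$
This tends to $0$ along $\eta_N$. Since $\psi$ involves only finitely many degrees, the right side of (4.1) tends to $0$ along $\eta_N$, a contradiction. ∎

## 5. Periodic cyclic homology of algebras of finite smoothness.

**Actions of Lie groups.**

Let a Lie group $G$ act strongly continuously, by automorphisms, on a Banach algebra $E$. Fix a closed ball $Q$ centred at the identity in a chart of $G$. For $0<s\le\infty$, let $E^s$ be the algebra of the elements $a$ whose orbit map $g\mapsto g\cdot a$ is of class $C^s$ on $Q$. When $s$ is not an integer, this is meant in the Hölder sense. The orbit map identifies $E^s$ with a closed subalgebra of $C^s(Q,E)$.

**Theorem 5.** *For $0<s<s'<\infty$, the inclusion $E^{s'}\subset E^s$ is a $kk$-equivalence. For every $s>0$, the inclusion $E^\infty\subset E^s$ induces isomorphisms on $HP_*$ and $HP^*$.*

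*Proof.* For integers $k\le s$, let $\|a\|_k$ be the supremum on $Q$ of the derivatives of order $k$ of the orbit map. If $s$ is not an integer, let $\|a\|_{[s]+1}$ be the Hölder seminorm of the derivatives of order $[s]$. The Hölder seminorm of a derivative of order $i\le[s]$ is then at most $C\|a\|_{i+1}$. So the product rule gives (2.2). The weak seminorm does not depend on $s$, and it is equivalent to the norm of $E$.

Choose smooth functions $\phi_n\ge0$ of integral $1$ for a left Haar measure, supported in $2^{-n}Q$, whose derivatives of order $k$ are $O(2^{n(\dim G+k)})$. Put
$$S_na=\int_G\phi_n(h)\,h\cdot a\ dh .$$
Then $g\cdot S_na=\int\phi_n(g^{-1}h)\,h\cdot a\,dh$. For $a\in E^s$ it follows that
$$\|S_na\|_k\le C_k\,2^{n(\dim G+k)}|a|,\qquad|S_na-a|\le C\,2^{-n\min(s,1)}\|a\| .$$
Theorems 1 and 2 apply. ∎

For example, let $E$ be a noncommutative $d$-torus with its action of ${\bf T}^d$. The computation of Connes [Co] and Nest [Ne] for $E^\infty$ now gives $\dim HP^0(E^s)=\dim HP^1(E^s)=2^{d-1}$ for every $s>0$.

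**Singular sets.**

Let $X\subset{\bf R}^N$ be any compact set, and $\mathcal E(X)$ the Fréchet algebra of smooth Whitney jets on $X$. Its periodic cyclic homology is the ${\bf Z}/2$-graded cohomology of the de Rham complex of Whitney forms. For subanalytic $X$ this is due to Brasselet and Pflaum [BP], who also prove that this cohomology is the singular cohomology of $X$. The case of an arbitrary closed set is due to Meyer [Me2].

Let $d$ be a metric on $X$ such that, for some $\alpha>0$ and $C$,
$$C^{-1}|x-y|\le d(x,y)\le C|x-y|^\alpha .$$
For $d=|x-y|^\alpha$ with $\alpha\le1$, the Lipschitz algebra ${\rm Lip}(X,d)$ is the algebra of $\alpha$-Hölder functions.

**Theorem 6.** *The map $\mathcal E(X)\to{\rm Lip}(X,d)$ induces isomorphisms on $HP_*$ and $HP^*$. Hence $HP_*({\rm Lip}(X,d))$ is the Whitney–de Rham cohomology of $X$. If $X$ is subanalytic, then*
$$HP_i({\rm Lip}(X,d))\cong\bigoplus_jH^{i+2j}(X;{\bf C}).$$

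*Proof.* The supremum and the Lipschitz constant make ${\rm Lip}(X,d)$ a differential Banach algebra. For a jet $F=(F^\mu)$, let $T^k_xF$ be its Taylor polynomial of order $k$ at $x$, and put
$$R^k_xF(y)=F^0(y)-T^k_xF(y),\qquad\rho_k(F)=\sup_{x\ne y}\frac{|R_x^kF(y)|}{|x-y|^k}.$$
The topology of $\mathcal E(X)$ is defined by $\|F\|_0=\sup|F^0|$ and the Whitney seminorms
$$\|F\|_k=\max_{|\mu|\le k}\big(\sup|F^\mu|+\rho_{k-|\mu|}(\partial^\mu F)\big)\qquad(k\ge1).$$
Inequality (2.2) follows from $\rho_0(F)\le2\|F\|_0$, the product rule for $\partial^\mu$, and the identity
$$R^k_x(FG)(y)=R^k_xF(y)\,G^0(y)+\sum_{|\nu|\le k}F^\nu(x)\frac{(y-x)^\nu}{\nu!}\,R_x^{k-|\nu|}G(y).$$
The Lipschitz constant of $F^0$ is at most $C\|F\|_1$, so $F\mapsto F^0$ is continuous.

For $i\in{\bf Z}^N$, let $x_{n,i}$ be a point of $X$ nearest to $2^{-n}i$. Let $S_nf$ be the jet on $X$ of the smooth function
$$x\longmapsto\sum_{i\in{\bf Z}^N}f(x_{n,i})\prod_{j=1}^N\chi(2^nx_j-i_j).$$
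Taylor's formula gives $\|S_nf\|_k\le C_k2^{nk}\sup|f|$. At a point $x\in X$, only terms with $|x-x_{n,i}|\le2\sqrt N\,2^{-n}$ occur. So $\sup|(S_nf)^0-f|\le C2^{-\alpha n}\|f\|$, and Theorem 2 applies. ∎

**Group algebras.**

Let $\Gamma$ be a finitely generated group with word length $|g|$. For $0\le s<\infty$, let $\ell^1_s(\Gamma)$ be the convolution algebra with norm $\sum|a(g)|(1+|g|)^s$, and let $\ell^1_\infty(\Gamma)$ be the intersection of these algebras.

Ji, Ogle and Ramsey [JOR1], [JOR2] describe the contribution of each conjugacy class to the cyclic homology of $\ell^1_\infty(\Gamma)$. To recover the whole homology one needs control uniform in the class; Engel [En] studies this problem for Hochschild homology. For hyperbolic groups and exponential weights, see [Pu2]. For CAT(0) groups we obtain a complete answer in periodic homology, for all polynomial weights. We write $Z_g$ for the centralizer of $g$.

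**Theorem 7.** *i) For every $\Gamma$ and $0<s<s'<\infty$, the inclusion $\ell^1_{s'}(\Gamma)\subset\ell^1_s(\Gamma)$ is a $kk$-equivalence, and $\ell^1_\infty(\Gamma)\subset\ell^1_s(\Gamma)$ induces isomorphisms on $HP_*$ and $HP^*$.*

*ii) Suppose that $\Gamma$ acts properly and cocompactly by isometries on a proper CAT(0) space $Y$. Then, for $0<s\le\infty$, the inclusion of the group ring induces an isomorphism*
$$HP_i(\ell^1_s(\Gamma))\cong HP_i({\bf C}[\Gamma])\cong\bigoplus_{[g]}\ \prod_jH_{i+2j}(Z_g;{\bf C}),$$
*where the middle group is the algebraic one and $[g]$ runs over the conjugacy classes of elements of finite order.*

Assertion ii) is false for $s=0$: the algebra $\ell^1({\bf Z})$ is amenable, so its $HP_1$ vanishes.

*Proof.* i) Take the $\ell^1$-norm as weak seminorm. Inequality (2.2) follows from
$$(1+|gh|)^s\le2^s\big((1+|g|)^s+(1+|h|)^s\big).$$
The truncations to the balls $|g|\le2^n$ satisfy the hypotheses of Theorems 1 and 2, with $\alpha=s$.

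ii) By i), we may take $s=\infty$. The completed tensor powers of $\ell^1_\infty(\Gamma)$ are the spaces $\ell^1_\infty(\Gamma^{n+1})$. The operators $b$ and $B$ preserve the conjugacy class of the product $g_0\cdots g_n$.

We use the following facts ([BH], II.2.8, II.6.8 and II.6.10). An element of finite order has a fixed point in $Y$, and such elements form finitely many conjugacy classes. An element $g$ of infinite order has an axis, all its axes are parallel, and its translation length $L(g)$ is at least a constant $L_0>0$ independent of $g$.

The periodic complex is therefore a finite direct sum. It has one summand for each class of finite order, and one summand $C^{\rm inf}$ for all the other classes together. The same holds for ${\bf C}[\Gamma]$.

*The summand $C^{\rm inf}$ is contractible.* Let $g$ have infinite order. Take a Busemann function of the positive end of an axis of $g$, and let $u_g(y,y')$ be its value at $y$ minus its value at $y'$, divided by $L(g)$. This is an additive cocycle, independent of the choices, and
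$$u_g(y,gy)=1,\qquad u_{hgh^{-1}}(hy,hy')=u_g(y,y'),\qquad|u_g(y,y')|\le d(y,y')/L_0 .$$
Fix $o\in Y$. For a tuple $(g_0,\dots,g_n)$ whose product has infinite order, put
$$\gamma_i=g_i\cdots g_ng_0\cdots g_{i-1},\qquad\theta_i=u_{\gamma_i}(o,g_io).$$
Then $|\theta_i|\le C|g_i|$, with $C$ independent of the tuple.

Since $\gamma_{i+1}=g_i^{-1}\gamma_ig_i$, multiplying two cyclically consecutive entries $g_i,g_{i+1}$ replaces $\theta_i,\theta_{i+1}$ by their sum. The other $\theta_j$ do not change. Multiplying all the entries, we see that $\sum\theta_i=1$.

Let $\Lambda\subset\bf R$ be the countable group generated by all the $\theta_i$. Give the discrete group $\Gamma\times\Lambda$ the length $|g|+|t|$. The map
$$\sigma(g_0,\dots,g_n)=\big((g_0,\theta_0),\dots,(g_n,\theta_n)\big)$$
commutes with the faces and the cyclic permutations, and it increases lengths by a bounded factor. So it defines a continuous chain map $\sigma:C^{\rm inf}\to CP(\ell^1_\infty(\Gamma\times\Lambda))$.

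The formula $\pi(g,t)=g$ defines a homomorphism $\ell^1_\infty(\Gamma\times\Lambda)\to\ell^1_\infty(\Gamma)$, and $\delta(g,t)=t\,g$ defines a continuous derivation along $\pi$. Because $\sum\theta_i=1$, the map $\mathcal L(\pi,\delta)\circ\sigma$ is the inclusion of the direct summand $C^{\rm inf}$. By (2.1) it is null-homotopic, so $C^{\rm inf}$ is contractible. The same formulas contract the corresponding summand for ${\bf C}[\Gamma]$.

*The summand of an element $g$ of finite order.* Put $Z=Z_g$. A map of mixed complexes which is an isomorphism in Hochschild homology is also one in periodic homology ([Lo], §5.1). Our algebras are unital, so it is enough to compare the $[g]$-summands of the usual Hochschild complexes.

The substitution $g_0=x_n^{-1}gx_0$, $g_i=x_{i-1}^{-1}x_i$ identifies the tuples with product in $[g]$ with the $Z$-orbits of $(x_0,\dots,x_n)\in\Gamma^{n+1}$. The $i$-th face omits $x_i$. Let $d_\Gamma$ be the left-invariant word metric. In each degree, the weight $1+\sum|g_i|$ is comparable to
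$$1+{\rm diam}\{x_0,\dots,x_n\}+d_\Gamma(x_0,gx_0).$$

Let $F\subset Y$ be the closed convex set of fixed points of $g$, and $K$ a compact set with $\Gamma K=Y$. If $xK$ meets $F$, then $x^{-1}gx$ fixes a point of $K$. By properness, such $x$ lie in finitely many cosets $Zx_i$. Thus $Z$ acts cocompactly on $F$. By the Švarc–Milnor lemma, $Z$ is finitely generated, undistorted in $\Gamma$, and quasi-isometric to $F$.

By cocompactness, $d(y,gy)\ge c>0$ on the set $\{d(y,F)=1\}$. The displacement function is convex and vanishes on $F$, so $d(y,gy)\ge c\,d(y,F)$ whenever $d(y,F)\ge1$. Conversely, $d_\Gamma(x,gx)\le2d_\Gamma(x,Z)+|g|$. Our weight is therefore comparable to
$$w=1+{\rm diam}\{x_0,\dots,x_n\}+d_\Gamma(x_0,Z).$$

Choose a $Z$-equivariant nearest-point retraction $p:\Gamma\to Z$. Both $p$ and the prism operator
$$(x_0,\dots,x_n)\longmapsto\sum_i(-1)^i(x_0,\dots,x_i,px_i,\dots,px_n)$$
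increase $w$ by a bounded factor. So the algebraic summand is homotopy equivalent to the bar complex of $Z$. Compatibly with this, the completed summand is homotopy equivalent to the completed bar complex $\ell^1_\infty(Z^\bullet)$.

The geodesics of $F$ give $Z$ a combing of linear growth. For a group with a combing of polynomial growth, Meyer [Me3] proves that extending the bar resolution of $\bf C$ from ${\bf C}[Z]$ to $\ell^1_\infty(Z)$ gives a free resolution with a bounded contraction. Its natural map to the completed bar resolution is then a homotopy equivalence of complexes of modules. Tensoring with $\bf C$, we find that the bar complex of $Z$ and its completion have the same homology.

This proves the first isomorphism. For the second, Burghelea [Bu] shows that the class of an element $g$ of finite order contributes $\prod_jH_{i+2j}(Z_g;{\bf C})$ to $HP_i({\bf C}[\Gamma])$. We have seen that the other classes contribute nothing. ∎
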